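# An Optimal 2-Approximation for Fair Max-Min Diversification with Any Fixed Number of Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** In fair max-min diversification, the candidates are points of a metric space and are divided into groups. The goal is to select a prescribed number of candidates from each group so that the two closest selected candidates are as far apart as possible. No factor below 2 is achievable unless P = NP, whereas the best published factor for an arbitrary fixed number of groups is 4. We close this gap with a deterministic 2-approximation that meets all quotas exactly and runs in polynomial time for every fixed number of groups. The result extends to nested and overlapping groups. It also extends to arbitrarily many disjoint groups whose nonzero lower and upper quotas are at least a fixed fraction of the committee size. The algorithm treats the quotas as a matroid and combines exchanges with backtracking.

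## 1 Introduction

We consider the task of selecting a committee that meets given quotas and in which no two members are alike.

Suppose that a city appoints a panel of sixty residents. Each of its five districts is entitled to a fixed number of seats. The volunteers have filled in a questionnaire, so the city can measure how much any two of them differ, and it does not want to spend two seats on nearly identical views. Without the districts, it could repeatedly appoint the volunteer who is farthest from those already chosen. The smallest distance within the panel would then be at least half of the best possible one (Tamir 1991; Ravi, Rosenkrantz, and Tayi 1994). With the districts this method fails, because every volunteer from the last district may resemble someone appointed earlier.

Moumoulidou, McGregor, and Meliou (2021) introduced this problem as *fair max-min diversification*. As in the example, they regard the number $g$ of groups as a small constant, while the committee may be large. They gave a $(3g-1)$-approximation and observed that any factor below 2 is NP-hard. Addanki et al. (2022) improved the factor to $g+1$, and Ansari et al. (2026) recently obtained the factor 4 for every constant $g$. This leaves open whether a fixed number of quotas makes the problem any harder to approximate. We show that it does not.

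To cover interval quotas, we rely on an idea that Bredereck et al. (2018) used to maximize the score of a committee. Under nested lower and upper quotas, the partial committees that can still be completed form a matroid. One can therefore build a committee seat by seat, using exchanges to make room.

In our problem a newcomer may be too close to many current members. We *reserve* her and replace these members one at a time, which may require further reservations. A bad reservation can lead to a dead end, but one taken from an optimal committee cannot, so we try all of them. Two facts make this affordable. First, a successful replacement is useful even if it came from a non-optimal reservation, so we never need to search for a second way of making it. Second, the matroid limits the number of reservations that are open at the same time.

Our contributions are as follows.

1. We give a polynomial-time 2-approximation for every fixed number of groups, with exact or interval quotas (Theorem 1). It follows from a result on general matroids (Theorem 2).
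2. We obtain the same factor for arbitrarily many disjoint groups under quotas such as "no country holds more than 10% of the seats" (Theorem 6).
3. We obtain the same factor for a fixed number of overlapping groups, with arbitrary constraints on their numbers of seats (Theorem 7).
4. When there are many groups with small quotas, we do not determine the optimal factor. We show that the factor 2 is attainable if an arbitrarily small fixed fraction of the seats may stay empty (Theorem 10), and that any factor below 3 would imply the factor 2 (Proposition 11).

Table 1 summarizes these results.

## 2 The Model

We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$. Our terminology for labels and constraints follows Bredereck et al. (2018).

**General Model.** Let $C$ be a set of $n$ candidates with a metric $d$, and let $k\ge2$ be the committee size. The *spread* of a set $W\subseteq C$ is the smallest distance between two distinct members of $W$. It is infinite if $|W|<2$.

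Each candidate has some labels from a set $L$, and $C_\ell$ is the set of candidates with label $\ell$. A *type* is a maximal set of candidates with identical labels. We write $\tau$ for the number of types. A *diversity specification* decides in polynomial time, from the numbers $|W\cap C_\ell|$, whether a size-$k$ committee $W$ is *diverse*. We assume that some diverse committee exists.

**Definition 1 (Diverse Committee Spread, DCS).** Given $C$, $d$, $k$, the labels, and a diversity specification, find a diverse committee of maximum spread.

We denote this maximum by $\mathrm{OPT}$. A *$\rho$-approximation* returns a diverse committee of spread at least $\mathrm{OPT}/\rho$. All our algorithms are deterministic.

**Constraints and Label Structures.** *Interval constraints* require $b_1(\ell)\le |W\cap C_\ell|\le b_2(\ell)$ for each label $\ell$, where the bounds are nonnegative integers. A labeling is *1-layered* if the sets $C_\ell$ are pairwise disjoint, and *2-layered* if $L$ splits into two such families. It is *1-laminar* if every two of these sets are disjoint or nested.

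Fair max-min diversification is the case of DCS where each candidate has exactly one label and $b_1=b_2$.

**Matroids.** Matroids are given by independence oracles. We write $\operatorname{rk}$ for the rank function and $\operatorname{cl}$ for the closure. A *flat* is a set equal to its closure. A flat is *cyclic* if it is a (possibly empty) union of circuits. We use the following known result.

**Fact (Yokoi 2017; Bredereck et al. 2018).** *For interval constraints and a 1-laminar labeling, the subsets of diverse committees are the independent sets of a matroid. Independence in this matroid can be tested in polynomial time.*

This matroid is the *lower extension* of the constraints. Its bases are the diverse committees. Our running times depend on the following parameter.

**Definition 2.** The *height* of a rank-$k$ matroid is the largest $h$ for which there are cyclic flats $F_0\subsetneq F_1\subsetneq\dots\subsetneq F_h$, all of rank less than $k$.

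**Conflict Graphs.** Let $G$ be a graph on $C$. We write $N[v]$ for $v$ together with its neighbors, and $N[A]=\bigcup_{v\in A}N[v]$. A set is *stable* if it contains no edge; the word *independent* always refers to the matroid. A set $O$ is a *packing* if $|N[v]\cap O|\le1$ for every $v\in C$. Every packing is stable.

For $\delta>0$, let $G_\delta$ join two distinct candidates if their distance is less than $\delta/2$. Stable sets of $G_\delta$ have spread at least $\delta/2$. By the triangle inequality, every set of spread at least $\delta$ is a packing in $G_\delta$.

## 3 Interval Constraints

We first treat the case of few labels, and then the case of many labels with large quotas.

**Few Labels.** The following is our main result.

**Theorem 1.** *For interval constraints and a 1-laminar labeling, DCS has a 2-approximation that runs in time $(nk)^{\tau-1}$ times a polynomial in the input size, where $\tau\le|L|+1$. In particular, fair max-min diversification with $g$ groups has a 2-approximation that runs in time $(nk)^{g-1}n^{O(1)}$.*

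We derive it from a statement that involves no distances.

**Theorem 2.** *Let $M$ be a matroid on $C$ of rank $k$ and height $h$, and let $G$ be a graph on $C$. There is an algorithm that runs in time $(nk)^h n^{O(1)}$ and either returns a stable basis of $M$ or fails. If some basis of $M$ is a packing, then it does not fail.*

The proof needs one standard construction. For an independent set $A$, let $\operatorname{cyc}(A)$ be the union of the circuits contained in $\operatorname{cl}(A)$. Under exact quotas for disjoint groups, it consists of the groups whose seats $A$ has filled and that still have a candidate outside $A$.

**Lemma 3.** *Let $A$ be independent and let $F=\operatorname{cyc}(A)$.*

*(a) The set $F$ is a cyclic flat, it can be computed in polynomial time, and $A\cap F$ is a basis of $F$.*

*(b) Let $A'$ be an independent set such that $A'\setminus F=A\setminus F$ and $A'\cap F$ is a basis of $F$. Then $A'+z$ is independent for every $z\notin F\cup A'$.*

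*Proof.* Let $H=\operatorname{cl}(A)$ and $K=H\setminus F$. The elements of $K$ are the coloops of the restriction to $H$, that is, those $e\in H$ with $\operatorname{rk}(H-e)<\operatorname{rk}(H)$. They can be found in polynomial time. They belong to every basis of $H$, so $K\subseteq A$.

Deleting these elements lowers the rank by $|K|$, so $A\setminus K$ is a basis of $F$. The closure of $F$ lies in $H$ and contains no element of $K$. Hence $F$ is a flat, and it is cyclic by definition. This proves (a).

For (b), both $A$ and $A'$ consist of $K$ and a basis of $F$. Thus $\operatorname{cl}(A')=H=F\cup K\subseteq F\cup A'$, and $z\notin\operatorname{cl}(A')$. ∎

Our algorithm rests on the procedure Free (Algorithm 1). Its arguments are a partial committee $S$, a flat $F$, and a set $X$ of reserved candidates. It may replace members of $S\cap F$, and it looks for a candidate outside $F$ who is free of conflicts. It never introduces a new conflict with $X$.

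```
Algorithm 1: Free(S, F, X)

 1  for each x in C \ (F ∪ N[S \ F] ∪ N[X]) do
 2      T ← S
 3      while N[x] ∩ T ≠ ∅ do
 4          choose any y in N[x] ∩ T
 5          F' ← cyc((T ∩ F) − y)
 6          call Free(T, F', X + x)
 7          if the call fails, go to the next x in line 1
 8          let (T', z) be the pair that it returns
 9          if z ∉ F, return (T', z)
10          T ← T' − y + z
11      return (T, x)
12  fail
```

**Example 1.** Place candidates $c_0,c_1,c_2,c_3$ at the points $0,1,2,3$ of a line. Let $c_0,c_2$ be junior and $c_1,c_3$ senior, and require one member of each kind. The graph $G_3$ is the path $c_0c_1c_2c_3$.

Suppose that $S=\{c_1\}$, so $\operatorname{cyc}(S)=\{c_1,c_3\}$. Both juniors conflict with $c_1$. Reserving $c_2$ is a dead end, because it excludes $c_3$. After backtracking we reserve $c_0$. The recursive call returns $c_3$, who replaces $c_1$, and then $c_0$ is free.

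We say that a call $\mathrm{Free}(S,F,X)$ is *legal* if $S$ is stable and independent, $F$ is a cyclic flat of rank less than $k$, and $S\cap F$ is a basis of $F$. The next lemma holds regardless of which candidates have been reserved.

**Lemma 4.** *A legal call $\mathrm{Free}(S,F,X)$ terminates. It directly makes at most $nk$ recursive calls, each of them legal and with a flat strictly contained in $F$. If it returns $(S',z)$, then:*

- *(R1) $S'$ is stable and independent, $S'\setminus F=S\setminus F$, and $S'\cap F$ is a basis of $F$;*
- *(R2) $z\notin F\cup N[S']$;*
- *(R3) the set $(S'\setminus S)+z$ is disjoint from $N[X]$.*

*Proof.* We use induction on $|F|$. Fix a candidate $x$ from line 1. We show that the following invariant holds whenever line 3 is reached:

$$T\text{ satisfies (R1) in place of }S',\quad\text{and}\quad (T\setminus S)\cap N[X]=\emptyset. \tag{1}$$

It holds for $T=S$. Consider an iteration that starts with (1).

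*The recursive call is legal.* We have $x\notin N[S\setminus F]$ and $T\setminus F=S\setminus F$, so $y\in T\cap F$. Let $A=(T\cap F)-y$. Then $F'\subseteq\operatorname{cl}(A)\subseteq F$. Since $T$ is independent, $y\notin\operatorname{cl}(A)$. Hence $y\notin F'$ and $F'\subsetneq F$. Moreover, $T\cap F'=A\cap F'$ is a basis of the cyclic flat $F'$ by Lemma 3(a). Thus the induction hypothesis applies to the call in line 6. Suppose that this call returns $(T',z)$.

*The set $T'$ satisfies (1).* It is stable and independent. It agrees with $T$ outside $F'$, and it has as many members in $F'$ as $T$ does. Therefore $T'\setminus F=S\setminus F$ and $|T'\cap F|=\operatorname{rk}(F)$, which gives (R1). By (R3) for the recursive call,

$$\big((T'\setminus T)+z\big)\cap N[X+x]=\emptyset. \tag{2}$$

This gives the second part of (1). We also know that $z\notin F'\cup N[T']$. Thus a pair returned in line 9 satisfies (R1)–(R3).

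*The exchange in line 10 preserves (1).* Here $z\in F$. Since $y\notin F'$, we still have $y\in T'$. Let $A'=(T'\cap F)-y$. This set agrees with $A$ outside $F'$, and $A'\cap F'$ is a basis of $F'$. As $z\notin F'\cup A'$, Lemma 3(b) shows that $A'+z$ is independent. It lies in $F$ and has $\operatorname{rk}(F)$ elements, so it is a basis of $F$.

Consequently, $T'-y+z=(T'\setminus F)\cup(A'+z)$ has the same size and closure as $T'$, and so it is independent. It is stable because $z\notin N[T']$. Together with (2), this proves (1) for the new $T$.

*Termination.* By (2), an iteration adds no element of $N[x]$ to $T$, and it removes $y$. Hence there are at most $|S|\le k$ iterations for each $x$. If line 11 is reached, then $x\notin N[T]$, and $x\notin F\cup N[X]$ by line 1. With (1), this shows that $(T,x)$ satisfies (R1)–(R3). ∎

We now show that reservations taken from a packing never lead to a dead end. The members of $S$ need not belong to the packing.

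**Lemma 5.** *Let $O$ be a basis that is a packing. A legal call $\mathrm{Free}(S,F,X)$ does not fail if $|S|<k$ and $X\subseteq O\cap N[S\setminus F]$.*

*Proof.* We again use induction on $|F|$. Since $O$ is independent and $S\cap F$ is a basis of $F$,

$$|O\setminus F|\;\ge\;k-\operatorname{rk}(F)\;>\;|S|-\operatorname{rk}(F)\;=\;|S\setminus F|.$$

Since $O$ is a packing, $N[S\setminus F]$ contains at most $|S\setminus F|$ of its members. Hence there is a candidate

$$x^*\in O\setminus\big(F\cup N[S\setminus F]\big).$$

She is not in $X$, because $X\subseteq N[S\setminus F]$. She has no neighbor in $X$, because $X\subseteq O$ and $O$ is stable. Thus $x^*$ is one of the candidates in line 1.

If the call returns a pair before it tries $x^*$, we are done. Otherwise, consider any recursive call $\mathrm{Free}(T,F',X+x^*)$ made for $x=x^*$. It is legal, and $|T|=|S|<k$ by (1). The set $T\setminus F'$ contains $S\setminus F$, and it also contains $y\in N[x^*]$. Therefore

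$$X+x^*\subseteq O\cap N[T\setminus F'].$$

By the induction hypothesis, none of these calls fails. The while loop is finite, so the procedure returns a pair in line 9 or line 11. ∎

*Proof of Theorem 2.* Start with $S=\emptyset$. While $|S|<k$, call $\mathrm{Free}(S,\operatorname{cyc}(S),\emptyset)$, which is legal by Lemma 3(a). If the call fails, then fail. If it returns $(S',z)$, replace $S$ by $S'+z$.

By (R1), (R2), and Lemma 3(b), the new set is stable, independent, and larger by one. After $k$ rounds it is a stable basis. If some basis is a packing, then no round fails, by Lemma 5.

By Lemma 4, the flats along each branch of the recursion form a strictly decreasing chain of cyclic flats of rank less than $k$. A round therefore makes at most $\sum_{j=0}^h(nk)^j\le2(nk)^h$ calls. Apart from its recursive calls, each call takes polynomial time. ∎

*Proof of Theorem 1.* Let $M$ be the lower extension. For each of the at most $n^2$ positive distances $\delta$, apply Theorem 2 to $M$ and $G_\delta$. Return the committee of largest spread among those found. For $\delta=\mathrm{OPT}$, an optimal committee is a basis and a packing. That run therefore returns a diverse committee of spread at least $\mathrm{OPT}/2$.

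To bound the height, we show that every cyclic flat $F$ is a union of types. Suppose that $e\in F$ and $f\notin F$ have the same type. Take a circuit $\Gamma\subseteq F$ containing $e$. Interchanging $e$ and $f$ preserves the family of diverse committees, so $\Gamma-e+f$ is a circuit too. Then $f\in\operatorname{cl}(\Gamma-e)\subseteq F$, a contradiction.

A cyclic flat of rank less than $k$ thus consists of at most $\tau-1$ types, so $h\le\tau-1$. Finally, in a 1-laminar labeling the labels of a candidate are determined by the smallest set $C_\ell$ that contains her, if there is one. Hence $\tau\le|L|+1$. ∎

**Large Quotas.** The height can be small even when there are many groups. In the next theorem there may be exponentially many ways to divide the seats among the groups. The lower extension lets us avoid enumerating them.

**Theorem 6.** *Fix $\alpha>0$. Suppose that each candidate has exactly one label, and that every nonzero bound $b_1(\ell)$ or $b_2(\ell)$ is at least $\alpha k$. Then DCS has a polynomial-time 2-approximation, for any number of labels.*

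*Proof.* By the proof of Theorem 1, it suffices to show that the lower extension has height less than $1+1/\alpha$. A set $T$ is independent exactly if

$$|T\cap C_\ell|\le b_2(\ell)\ \text{ for all }\ell,\qquad\text{and}\qquad \sum_{\ell\in L}\max\{|T\cap C_\ell|,\,b_1(\ell)\}\le k \tag{3}$$

(see also El Halabi et al. 2020). Necessity is clear. For sufficiency, first raise each group to its lower bound, and then fill the remaining seats within the upper bounds. Both steps are possible because a diverse committee exists.

Take a chain $F_0\subsetneq\dots\subsetneq F_h$ as in Definition 2, and fix $j\ge1$. Extend a basis of $F_{j-1}$ to a basis $B$ of $F_j$. Some $e\in F_j\setminus F_{j-1}$ lies outside $B$, since otherwise all elements of $F_j\setminus F_{j-1}$ would be coloops of the cyclic flat $F_j$. Let $\ell$ be the label of $e$. Cyclic flats are unions of types, so $C_\ell\subseteq F_j\setminus F_{j-1}$. There are three cases.

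1. Suppose that $b_1(\ell)>0$. Every basis has at least $b_1(\ell)$ members in $C_\ell$, so $\operatorname{rk}(C\setminus C_\ell)\le k-b_1(\ell)$. By submodularity, $\operatorname{rk}(F_j)-\operatorname{rk}(F_{j-1})\ge\operatorname{rk}(C)-\operatorname{rk}(C\setminus C_\ell)\ge\alpha k$.
2. Suppose that $|B\cap C_\ell|=b_2(\ell)$. Since $e$ lies outside a flat, it is not a loop, and so $b_2(\ell)>0$. Hence $\operatorname{rk}(F_j)-\operatorname{rk}(F_{j-1})\ge|B\cap C_\ell|\ge\alpha k$.
3. Otherwise, $b_1(\ell)=0$ and the dependent set $B+e$ respects all upper bounds. The sum in (3) must then equal $k$ for $B$. Thus every candidate whose label has lower bound zero lies in $\operatorname{cl}(B)=F_j$, and this case cannot occur for any larger $j$.

At least $h-1$ steps of the chain raise the rank by at least $\alpha k$. Therefore $(h-1)\alpha k<k$. ∎

## 4 Arbitrary Label Structures

When groups overlap, the diverse committees need not be the bases of a matroid. If there are few labels, however, they split into polynomially many families that are.

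**Theorem 7.** *For every labeling and every diversity specification, DCS has a 2-approximation that runs in time $n^{O(\tau)}$ times a polynomial in the input size. Since $\tau\le2^{|L|}$, this is polynomial for every fixed number of labels.*

*Proof.* Whether a committee is diverse depends only on how many members of each type it has. Enumerate the at most $(k+1)^\tau$ vectors of such numbers, and keep those that describe diverse committees. For each of them, apply Theorem 1 with the types as groups and the vector as exact quotas. Return the best committee found. One of the vectors belongs to an optimal committee, so the spread is at least $\mathrm{OPT}/2$. ∎

The same method can take the quality of the candidates into account. Let each candidate $c$ have a score $w_c\ge0$, and let $w(W)=\sum_{c\in W}w_c$.

**Corollary 8.** *Fix the number of labels and $\varepsilon\in(0,1)$. Given $\delta>0$, let $O$ have the highest score among the diverse committees of spread at least $\delta$, and assume that it exists. A diverse committee of spread at least $\delta/2$ and score at least $(1-\varepsilon)w(O)$ can be found in time $n^{O(\log k)}$ times a polynomial in the input size.*

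*Proof.* Try each value for the largest score $w^*$ of a member of $O$, and discard the candidates with higher scores. Put the scores up to $\varepsilon w^*/(2k)$ into one class. Divide the others into $O(\log k)$ classes, within each of which the smallest score is at least $1-\varepsilon/2$ times the largest.

Refine the types by these classes and enumerate count vectors as above. Apply Theorem 2 to each resulting matroid and $G_\delta$, and return the committee of highest score. The run for the vector of $O$ succeeds, with score at least $(1-\varepsilon/2)(w(O)-\varepsilon w^*/2)\ge(1-\varepsilon)w(O)$. ∎

In Theorem 7, the factor 2 cannot be improved and the bound on the number of labels cannot be dropped. Part (a) below is the lower bound of Ravi, Rosenkrantz, and Tayi (1994). Part (b) adapts the reduction that Bredereck et al. (2018) give for three layers.

**Proposition 9.** *Unless P = NP, the following hold.*

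*(a) For each fixed $g$ and $\rho<2$, fair max-min diversification with $g$ groups has no polynomial-time $\rho$-approximation.*

*(b) For each constant $\rho\ge1$, DCS with interval constraints and a 2-layered labeling has no polynomial-time $\rho$-approximation.*

*Proof.* For (a), take a graph and an integer $s\ge2$. The vertices form one group with quota $s$. Add $g-1$ singleton groups with quota one. Adjacent vertices are at distance 1, and all other pairs are at distance 2. The optimum is 2 if the graph has a stable set of size $s$, and it is 1 otherwise.

For (b), take an instance of 3-Dimensional Matching. The triples are the candidates. Their first two coordinates are their labels, each with quota exactly one. By bipartite matching, we may assume that a diverse committee exists. Two distinct triples are at distance 1 if they share the third coordinate, and at distance $\lceil\rho\rceil+1$ otherwise. The optimum is $\lceil\rho\rceil+1$ if there is a perfect 3-dimensional matching, and it is 1 otherwise. ∎

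## 5 Many Labels with Small Quotas

If every group receives a single seat, the height can be $k-1$, and Theorem 2 is no better than exhaustive search. We can still achieve the factor 2 for nearly all of the seats.

**Theorem 10.** *Fix an integer $t\ge1$. For interval constraints and a 1-laminar labeling, one can find in polynomial time a subset of a diverse committee that has at least $k-k/(t+1)$ members and spread at least $\mathrm{OPT}/2$.*

*Proof.* For each distance $\delta$, start with $S=\emptyset$. As long as possible, replace $S$ by a set $S'$ that is independent in the lower extension, is stable in $G_\delta$, and satisfies $|S'|=|S|+1$ and $|S'\setminus S|\le t$. Each step examines $n^{O(t)}$ sets. Among the results that are large enough, return one of largest spread. It suffices to show that for $\delta=\mathrm{OPT}$ a step is possible whenever $k-|S|>k/(t+1)$.

Let $O$ be an optimal committee, and let $B\supseteq S$ be a diverse committee. We define a bijection $\pi\colon B\to O$ that fixes $B\cap O$. Process the sets $C_\ell$ in order of nondecreasing size, and finally the set $C$. Within each set, pair unpaired members of $B\setminus O$ with unpaired members of $O\setminus B$ for as long as both kinds remain.

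For each label $\ell$, consider the pairs with exactly one member in $C_\ell$. By laminarity, these members are all from $B$ or all from $O$. Hence, for each $R\subseteq B$, the number of members of $(B\setminus R)\cup\pi(R)$ in $C_\ell$ lies between $|B\cap C_\ell|$ and $|O\cap C_\ell|$. This set is therefore a diverse committee.

Now draw an arc from $b\in B$ to $s\in S$ whenever $s\in N[\pi(b)]$. Since $O$ is a packing, each member of $S$ has at most one incoming arc. The members of $B\setminus S$ have none. Thus the sets reachable from the $k-|S|$ members of $B\setminus S$ are pairwise disjoint. One of them, say $R$, has at most $k/(k-|S|)<t+1$ elements.

Let $S'=(S\setminus R)\cup\pi(R)$. It lies in the diverse committee $(B\setminus R)\cup\pi(R)$. It has $|S|+1$ members, because exactly one element of $R$ is outside $S$. It is stable, because $R$ contains $S\cap N[\pi(R)]$. ∎

For complete committees, the next observation shows that there is no intermediate case between the factors 2 and 3.

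**Proposition 11.** *Consider any class of labelings and diversity specifications. If DCS for this class has a polynomial-time $\rho$-approximation in all metrics for some $\rho<3$, then it has a polynomial-time 2-approximation.*

*Proof.* For each distance $\delta$, let $d_\delta(u,v)$ be the smaller of 3 and the length of a shortest path from $u$ to $v$ in $G_\delta$. This is a metric. Run the given algorithm on each $d_\delta$, and return the committee that is best under $d$.

For $\delta=\mathrm{OPT}$, an optimal committee is a packing, so its spread under $d_\delta$ is 3. The committee found in this run has spread at least $3/\rho>1$ under $d_\delta$. It is therefore stable in $G_\delta$. ∎

## 6 Related Work

The closest results are two recent local-search algorithms. Ansari et al. (2026) obtain the factor 4 for every constant number of groups, and the factor 2 in a special case. Mahabadi, Narayanan, and Sivashankar (2026) obtain a constant factor with exact quotas in time $f(g)\cdot\mathrm{poly}(n)$. That form of running time is better than ours, whose exponent grows with $g$. Mestre, Trinh, and Wirth (2026) estimate the optimum within a factor of 4 in polynomial time, and find a corresponding committee in time $2^{O(k)}n^{O(1)}$. To our knowledge, Theorem 1 is the first to reach the factor 2 for every fixed $g$.

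Among the earlier results, Moumoulidou, McGregor, and Meliou (2021) give the factor $3\binom{g}{\lfloor g/2\rfloor}-1$ for $g$ overlapping groups. Addanki et al. (2022) reach the factor 2 when the quotas need only hold in expectation. Adriaens and Tatti (2025) give the factor $O(g/\sqrt{\log g})$ for interval quotas with $k\le g$, and they point out the gap to the lower bound of 2.

Bredereck et al. (2018), building on Yokoi (2017), use the lower extension to optimize separable and submodular scores. They do not consider distances between candidates. The facts about cyclic flats that we use are standard; see Bonin and de Mier (2008).

Protecting a candidate while her conflicts are removed recursively is the alternating-tree method of Haxell (1995). Annamalai (2016) and Graf and Haxell (2020) developed efficient versions of it. The counting in Lemma 5 uses a stable set that is hard to dominate. This idea is due to Aharoni and Haxell (2000), whose proof is topological, and Aharoni and Berger (2006) extended the topological approach to matroids. Our addition is to find the reservations by backtracking and to bound their number by the height. Theorem 10 uses bounded exchanges in the manner of Hurkens and Schrijver (1989).

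| Labels | Constraints | Result | Reference |
|---|---|---|---|
| fixed number, 1-laminar | interval | factor 2, optimal | Thm. 1, Prop. 9(a) |
| fixed number, arbitrary | arbitrary | factor 2, optimal | Thm. 7, Prop. 9(a) |
| any number, one per candidate | interval, nonzero bounds $\ge\alpha k$ | factor 2, optimal | Thm. 6, Prop. 9(a) |
| any number, 1-laminar | interval | factor 2 for $(1-\varepsilon)k$ seats | Thm. 10 |
| any number, 2-layered | interval | no constant factor | Prop. 9(b) |

*Table 1: Polynomial-time approximability of DCS. Here $\alpha,\varepsilon\in(0,1)$ are constants, and the negative statements assume P ≠ NP.*

## 7 Conclusion

We have shown that the optimal approximation factor for fair max-min diversification is 2 for every fixed number of groups, the same as without quotas. This remains true when the groups are nested or overlap.

Two questions remain open. The first is whether the factor 2 can be achieved in time $f(g)\cdot\mathrm{poly}(n)$. The second is whether it can be achieved in polynomial time for arbitrarily many disjoint groups. By Proposition 11, any factor below 3 would answer the second question positively.
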